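# Nucleation time and critical nucleus for the Cahn-Hilliard-Cook dynamics, uniformly in the system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cahn-Hilliard-Cook dynamics is studied on a lattice torus of dimension $d\ge2$, in the critical regime of large volume and weak supersaturation $\phi$. The logarithm of the nucleation time at temperature $\varepsilon$ is shown to be $c_s\phi^{1-d}/\varepsilon$, where $c_s$ is the saddle value of the sharp-interface limit of the energy. The relative error is small once the mesh and the temperature are small and the torus is large. No relation between temperature and system size is required, so the temperature may stay fixed as the volume diverges. The free energy of a droplet, the condensation and evaporation rates, and the round shape of the critical nucleus are also obtained. The proofs use chessboard estimates, isoperimetric inequalities, cluster swapping, and an explicit map that inserts a droplet into a fluctuating vapor.

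## 1. Introduction

This paper concerns droplet formation under the Cahn-Hilliard-Cook equation [C]
$$\partial_tu=\Delta\big(-\Delta u+G'(u)\big)+\sqrt{2\varepsilon}\,\nabla\cdot\dot W,\qquad G(u)=\tfrac14(1-u^2)^2,\tag{1.1}$$
on a torus of side $L$ in dimension $d\ge2$. This is the mass-conserving gradient flow of the energy $\int\frac12|\nabla u|^2+G(u)$, driven by thermal noise at temperature $\varepsilon$. When the mean of $u$ lies slightly above the lower coexistence value, the homogeneous "vapor" is metastable. In the picture of Cahn and Hilliard [CH], it decays through a critical nucleus after a time of order $e^{\Delta E/\varepsilon}$, where $\Delta E$ is the energy barrier.

Gelantalis and Westdickenberg [GW] and Gelantalis, Wagner and Westdickenberg [GWW] determined the barriers of this landscape on a large torus. The link from their results to (1.1) is Freidlin-Wentzell theory [FW], which sends $\varepsilon$ to zero in a system of fixed size. Nucleation is observed in the opposite order of limits. At a fixed temperature in a large system, the thermal energy of the vapor is far larger than $\Delta E$, and the vapor contains microscopic droplets at positive density. It is then unclear what the deterministic landscape says about the dynamics.

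We show that it determines the nucleation time at all small temperatures, however large the system. One correction is needed: the supersaturation must be measured from the coexistence value at temperature $\varepsilon$. As in Langer's cell model [La], we discretize space with a mesh that does not depend on $L$. The main results are theorems 1.2, 1.5 and 1.6.

### 1.1. The critical parameter regime

Fix a mesh $a\in(0,1]$, let $L\in2a\mathbb N$, and put $\Lambda=(a\mathbb Z/L\mathbb Z)^d$. For $u:\Lambda\to\mathbb R$ write $\int u=a^d\sum_xu_x$ and $\bar u=L^{-d}\int u$. The energy is
$$E(u)=\tfrac12a^{d-2}\sum_{xy}(u_x-u_y)^2+\int G(u),$$
where the sum runs over edges. Let $\mu=Z^{-1}e^{-E/\varepsilon}du$ be the Gibbs measure on $\mathbb R^\Lambda$, and let $m_*$ be the median of $|\bar u|$ under $\mu$. The values $\pm m_*$ are the means of the two coexisting phases.

For a supersaturation $\phi>0$, consider the hyperplane $X=\{\bar u=-m_*+\phi\}$ with surface measure $d\sigma$. Let $\pi\propto e^{-E/\varepsilon}d\sigma$ be the canonical Gibbs measure on $X$. The lattice version of (1.1), with an independent Brownian motion on each edge, is the $\pi$-reversible diffusion $u(t)$ with Dirichlet form
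$$\mathcal D(F)=\varepsilon a^{-d-2}\int_X\sum_{xy}(\partial_xF-\partial_yF)^2\,d\pi.\tag{1.2}$$
We study it for fixed $a$ along an arbitrary sequence such that
$$\varepsilon\to0,\qquad L\to\infty,\qquad \phi L^{d/(d+1)}\to\xi\in(0,\infty).\tag{1.3}$$
The scale of all exponents will be
$$\beta:=\phi^{1-d}/\varepsilon.$$

In the scaling (1.3), the $\Gamma$-limit of the energy [GW] assigns to a ball of volume $\nu\phi^{-d}$ the energy $\phi^{1-d}f_\xi(\nu)$, where
$$f_\xi(\nu)=\bar C_1\nu^{(d-1)/d}+g(\nu),\qquad g(\nu)=-4\nu+4\xi^{-(d+1)}\nu^2.\tag{1.4}$$
Here $\bar C_1=c_0\sigma_d^{1/d}d^{(d-1)/d}$, $c_0=\int_{-1}^1\sqrt{2G}$, and $\sigma_d$ is the area of the unit sphere.

Above a threshold $\tilde\xi_d$, the function $f_\xi$ increases to a local maximum $c_s$ at $\nu_s$, decreases to a local minimum $c_m$ at $\nu_m$, and then increases. The value $c_m$ changes sign from positive to negative at a second threshold $\xi_d>\tilde\xi_d$. Throughout, we assume $\xi>\tilde\xi_d$ and fix $0<\nu_1<\nu_s<\nu_2<\nu_m$.

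### 1.2. First result: the nucleation time

**Notation 1.1.** The cubic $\chi(y)=\frac14(1+y)^2(2-y)$ has $\chi(-1)=0$, $\chi(1)=1$ and $\chi'(\pm1)=0$. We measure the volume of the plus phase in excess of the thermal background by
$$\nu(u)=\phi^d\int\Big(\chi(u)-\frac{1-m_*}2\Big).$$
This is a variant of the volume functional in [GWW]. The mean chemical potential $h(u):=\overline{G'(u)}$ satisfies
$$h(u)=2+2\bar u-4\overline{\chi(u)},\qquad\text{hence}\qquad h(u)=2\phi-\frac{4\nu(u)}{(\phi L)^d}\quad\text{on }X.\tag{1.5}$$
The *vapor* is $\mathcal V=\{u\in X:\nu(u)\le\nu_1\}$, and the *condensed state* is $\mathcal W=\{u\in X:\nu(u)\ge\nu_2\}$. Let $\mathbb P$ be the law of the dynamics started from $\pi(\cdot\,|\,\mathcal V)$. The *nucleation time* $\tau$ is the hitting time of $\mathcal W$.

**Theorem 1.2.** *Assume $f_\xi(\nu_2)\ge0$, which is automatic if $\xi\le\xi_d$. For every $\delta>0$ there is $a_0>0$ such that, for each $a\le a_0$ and in the limit (1.3),*
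$$\mathbb P\big(e^{(c_s-\delta)\beta}\le\tau\le e^{(c_s+\delta)\beta}\big)\to1 .$$

**Remark 1.3 (Fixed temperature).** The sequence in (1.3) is arbitrary. So for $a\le a_0$ and $\phi=\xi L^{-d/(d+1)}$, there are $\varepsilon_0$ and $L_0$ such that the probability above exceeds $1-\delta$ for all $\varepsilon\le\varepsilon_0$ and all $L\ge L_0$.

**Remark 1.4 (The thermal shift).** Proposition 2.7 gives
$$c\varepsilon-o(\phi)\le1-m_*\le C\varepsilon+o(\phi).$$
The deterministic theory measures supersaturation by $\bar u+1$, whereas the dynamics responds to $\bar u+m_*$. The two agree to leading order exactly when $\varepsilon\ll\phi$.

### 1.3. Second result: free energy, condensation and evaporation

The barrier around the droplet, which is the one studied in [GWW], governs the reverse transition. Define
$$\operatorname{cap}=\inf\{\mathcal D(F):F=1\text{ on }\mathcal V,\ F=0\text{ on }\mathcal W\},\qquad k_+=\frac{\operatorname{cap}}{\pi(\mathcal V)},\qquad k_-=\frac{\operatorname{cap}}{\pi(\mathcal W)}.$$
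The capacity is the long-run frequency of transitions from $\mathcal V$ to $\mathcal W$ [EV]. Thus $k_+$ counts condensations per unit time spent in $\mathcal V$, and $k_-$ counts evaporations per unit time spent in $\mathcal W$.

**Theorem 1.5.** *Let $I\subset[0,\infty)$ be a closed interval with nonempty interior, and let $\delta>0$. For each sufficiently small $a$, the following hold eventually in the limit (1.3):*
$$\Big|\beta^{-1}\log\pi(\nu\in I)+\min_If_\xi-\min_{[0,\infty)}f_\xi\Big|\le\delta,$$
$$|\beta^{-1}\log k_++c_s|\le\delta,\qquad|\beta^{-1}\log k_-+c_s-c_m|\le\delta .$$

So $f_\xi$ is the free energy of a droplet, and the equilibrium changes from vapor to droplet at $\xi_d$.

### 1.4. Refinement via isoperimetric inequalities

Let $\Psi_s$ equal $1$ on the centered ball of volume $\nu_s$ and $-1$ elsewhere. Fix any $K$ larger than the radius of that ball, and put
$$\Theta(u)=\inf_z\ \phi^d\int_{|x-z|\le K/\phi}\big|u_x-\Psi_s(\phi(x-z))\big| .$$
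The window is needed because thermal fluctuations make the distance over the whole torus large.

**Theorem 1.6.** *Assume $f_\xi(\nu_2)\ge0$ and let $\delta>0$. For each sufficiently small $a$, in the limit (1.3),*
$$\mathbb P\big(\Theta(u(t))\le\delta\text{ for all }t\le\tau\text{ with }\nu(u(t))=\nu_s\big)\to1 .$$

In words, every passage through the critical volume occurs through a round droplet close to $\Psi_s$.

### 1.5. Additional related results in the literature

The critical regime and the competition in (1.4) were identified by Biskup, Chayes and Kotecký [BCK1], who suggested that the maximum of $f_\xi$ is the barrier for droplet formation. They proved the equilibrium transition for the planar Ising model [BCK2]. The corresponding minimizers of the Cahn-Hilliard energy were found in [BGLN, CCELM].

For (1.1) on a fixed interval, nucleation was analyzed in [BGW], and an Eyring-Kramers formula was proved recently in [BD]. The competition between small noise and large size was studied in [OWW] for a one-dimensional invariant measure. Schonmann and Shlosman [SS] found the lifetime of the metastable planar Ising model at fixed temperature, for a nonconservative dynamics. The results [BHS, BGH] on conservative lattice gases in large volumes are zero-temperature limits. We know of no earlier nucleation exponent for the Cahn-Hilliard-Cook dynamics in $d\ge2$ at a temperature independent of the system size.

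Several of our tools are classical. Chessboard estimates come from [FILS]; see [CGW] for their use in surface-order bounds for $\phi^4$ measures. The sum and difference of two copies appear in [Le], and cluster swapping in [Sh, AHP]. The perimeter bound is that of Modica and Mortola [Mo], and our radial profiles are those of [CCELM, GW].

### 1.6. Scope and organization

The constants in our proofs depend on the mesh. We do not treat the renormalized equation obtained by sending $a\to0$ first, nor do we compute a prefactor.

Section 2 collects preliminary bounds and an equation of state, which says that $\nu(u)$ essentially cannot exceed the volume of the geometric droplet. Section 3 proves the theorems. The Gaussian part of (1.4) comes from shifting $u$ by a constant. Nucleation paths come from multiplying the vapor by a profile, which carries its fluctuations along at no bulk cost. The two-copy estimate behind the equation of state is proved in section 4.

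## 2. Notation and preliminary estimates

**Notation 2.1.** Fix $a$ and a sequence satisfying (1.3). Put
$$R=1/\phi,\qquad N=L^d,\qquad n=\#\Lambda,\qquad\kappa=\varepsilon^{2/5}+\phi^{1/3}.$$
Then $\beta=R^{d-1}/\varepsilon$ and $N=(\xi^{d+1}+o(1))R^{d+1}$.

Constants $c,C$ are uniform along the sequence, and $c_*,C_*$ are also independent of $a$. All statements are meant eventually along the sequence. Powers of $L$ and $1/\varepsilon$, and factors $e^{CR^{d-1}}$, are $e^{o(\beta)}$. A quantity is *negligible* if it is eventually below $e^{-M\beta}$ for every $M$. We write $\mathrm{pl}$ for any factor bounded by a fixed power of $\log L$, and $|\cdot|$ for volume.

### 2.1. Elementary bounds

A *cell* is a closed cube of side $a$ with corners in $\Lambda$. Share each term of $E$ equally among the cells that contain its site or edge. This gives $E=\sum_\square e_\square$. For a set $U$ of cells, let $E_U=\sum_{\square\in U}e_\square$.

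A cell is *good* if all its corner values are within $\kappa$ of the same well $\pm1$, and *bad* otherwise. A bad cell has $e_\square\ge c\kappa^2$.

**Lemma 2.2 (Chessboard bound).** *For $\eta\in(0,1)$ and every set $U$ of cells,*
$$\mu\big[e^{(1-\eta)E_U/\varepsilon}\big]\le(C/\sqrt\eta)^{\#U}.\tag{2.1}$$
*In particular,*
$$\mu(E_U\ge y)\le C^{\#U}e^{-y/2\varepsilon},\qquad\mu(\text{all cells of }U\text{ are bad})\le e^{-c\varepsilon^{-1/5}\#U}.\tag{2.2}$$

**Lemma 2.3 (Constant shifts).** *If $E(u)\le2\kappa N$ and $s=O(\phi)$, then*
$$\begin{gathered}E(u+s)=E(u)+N\big(s\,h(u)+s^2+o(\phi^2)\big),\\ h(u+s)=h(u)+2s+o(\phi),\qquad\nu(u+s)=\nu(u)+o(1).\end{gathered}\tag{2.3}$$

*Proof of lemma 2.2.* The interaction is between nearest neighbors and $L/a$ is even. Hence $\mu$ is reflection positive in coordinate hyperplanes through sites. The chessboard estimate [FILS] states that
$$\mu\Big[\prod_{\square\in U}F_\square\Big]\le\mu\Big[\prod_{\text{all }\square}F_\square\Big]^{\#U/n}$$
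for copies $F_\square$ of a nonnegative function of the corner values that is invariant under the reflections of a cell.

Take $F_\square=e^{(1-\eta)e_\square/\varepsilon}$. Dropping the gradient term gives $\int e^{-\eta E/\varepsilon}du\le(C\sqrt{\varepsilon/\eta})^n$. Restricting to $|u+1|\le\sqrt\varepsilon$ gives $Z\ge(c\sqrt\varepsilon)^n$. This proves (2.1). Markov's inequality and $\kappa^2/\varepsilon\ge\varepsilon^{-1/5}$ give (2.2). ∎

*Proof of lemma 2.3.* From $\overline{G(u)}\le2\kappa$ we get $\overline{u^2}=1+o(1)$. Hence $\overline{G''(u)}=2+o(1)$ and $\overline{\chi'(u)}=o(1)$. Now expand the polynomials $G$, $G'$ and $\chi$ in $s$. ∎

### 2.2. Contours and the droplet

A *contour* is a connected component of the union of the bad cells. It is *large* if its diameter in the maximum norm exceeds $a\varepsilon^{1/10}\log L$, and *small* otherwise. Let $A=A(u)$ be the set of cells in large contours.

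The *fill* of a connected union of cells of diameter $\ll L$ is that set together with the regions it encloses. We use two standard facts: a fill has connected boundary, and the fills of disjoint connected sets are nested or disjoint.

Let $\tilde u$ be the multilinear interpolation of $u$, truncated at $\pm(1-\kappa)$. It is constant on each good cell, and hence on the boundary of the fill of each small contour. Replace $\tilde u$ by this constant on each maximal such fill, and call the result $\hat u$.

Large contours do not meet these fills. So $\hat u$ is Lipschitz, equals $\tilde u$ on $A$, and equals one of $\pm(1-\kappa)$ on each other cell. The *droplet* of $u$ is
$$S=S(u)=\{\hat u>0\}.$$
Its Fraenkel asymmetry is $\lambda(S)=\min_B|S\triangle B|/|S|$, where $B$ ranges over balls of volume $|S|$.

**Lemma 2.4.** *(i) For fixed $\eta\in(0,1)$ we have $\mu[e^{(1-\eta)E_A/\varepsilon}]\le2$. Also $\mu(A\ne\emptyset)\to0$.*

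*(ii) Suppose $E_A\le MR^{d-1}$. Then $|A|=o(R^d)$, and $S$ or its complement has volume $O(R^d)$. If $|S|=\omega R^d$ with $\omega=O(1)$, then*
$$R^{1-d}E_A\ge(1-C_*a^2)\,\bar C_1\,\omega^{(d-1)/d}\big(1+c_*\lambda(S)^2\big)-o(1).\tag{2.4}$$

*Proof.* (i) On $\{A=U\}$ we have $E_U\ge c\kappa^2\#U$. By (2.1) with $\eta/2$, this event contributes at most $e^{-c\varepsilon^{-1/5}\#U}$ to the expectation.

There are at most $nC^k$ connected sets of $k$ cells, and a large contour has $k\ge\varepsilon^{1/10}\log L$ cells. So the sum over nonempty $U$ is at most
$$\exp\Big(n\sum_{k\ge\varepsilon^{1/10}\log L}\big(Ce^{-c\varepsilon^{-1/5}}\big)^k\Big)-1\to0 .$$

(ii) We have $|A|\le C\kappa^{-2}E_A=o(R^d)$.

On a cell, Jensen's inequality bounds the Dirichlet integral of the interpolation by its discrete counterpart. Since $G(y)+y^2/2$ is convex, the potential term of the interpolation exceeds the discrete one by at most $\frac12a^d(\operatorname{osc}_\square u)^2\le C_*a^2e_\square$. The Modica-Mortola inequality and the coarea formula now give
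$$(1+C_*a^2)E_A\ge\int\sqrt{2G(\hat u)}\,|\nabla\hat u|\,dx=\int_{-1+\kappa}^{1-\kappa}\sqrt{2G(y)}\operatorname{Per}\{\hat u>y\}\,dy .$$
Hence some level set $S'$ satisfies $(c_0-o(1))\operatorname{Per}S'\le(1+C_*a^2)E_A$. It differs from $S$ only within $A$. The isoperimetric inequality on the torus gives the volume alternative.

If $|S'|=O(R^d)$, cut the torus open along $d$ coordinate hyperplanes whose sections of $S'$ have area at most $|S'|/L$. This adds $o(R^{d-1})$ to the perimeter. Then (2.4) follows from the quantitative isoperimetric inequality in $\mathbb R^d$ [FMP]:
$$c_0\operatorname{Per}S'\ge\bar C_1|S'|^{(d-1)/d}\big(1+c_*\lambda(S')^2\big).\qquad∎$$

If $\log L<\varepsilon^{-1/10}$, there are no small contours. In the opposite case we use the following bound, for cells and later for boxes of cells.

**Lemma 2.5.** *Assume $\log L\ge\varepsilon^{-1/10}$. Consider a random set of boxes from a fixed grid, such that any $k$ given boxes all belong to it with probability at most $\varepsilon^{100k}$. Fix $j$ and a set $U$ of boxes. Let $T$ be the sum of $(\#\Gamma)^{3d}$ over the connected components $\Gamma$ that meet $U$ and have at most $(\log L)^j$ boxes. Then for $y>0$,*
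$$P\big(T\ge\varepsilon^{50}\#U+y\big)\le e^{-y/\mathrm{pl}} .$$

*Proof.* With $\vartheta=(\log L)^{-3dj}$ we have $e^{\vartheta T}\le\prod_\Gamma(1+2\vartheta(\#\Gamma)^{3d})$. Expand the product. Distinct components are disjoint, so the expectation is at most
$$\exp\Big(2\vartheta\,\#U\sum_k(C\varepsilon^{100})^kk^{3d}\Big)\le\exp(\vartheta\varepsilon^{50}\#U).$$
Apply Markov's inequality. ∎

### 2.3. The equation of state

Let $\mathcal G=\{A=\emptyset,\ S=\emptyset\}$. If $A=\emptyset$, then $\hat u$ is constant. By symmetry and lemma 2.4, $\mu(\mathcal G)\to\frac12$. The next lemma is the main probabilistic estimate; its proof is in section 4.

**Lemma 2.6 (Two-copy estimate).** *Let $u,u'$ be independent with law $\mu$. For all $M,\delta>0$, the following event is negligible:*
$$\begin{gathered}u'\in\mathcal G,\qquad E_{A(u)}(u)\le MR^{d-1},\qquad|S(u)|\le MR^d,\\ \int\big(\chi(u)-\chi(u')\big)\ge|S(u)|+\delta R^d .\end{gathered}$$

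**Proposition 2.7.** *(i) With $\mu(\cdot\,|\,\mathcal G)$-probability tending to one,*
$$E(u)\le\kappa N,\qquad h(u)=o(\phi),\qquad\bar u=-m_*+o(\phi),\qquad\nu(u)=o(1).$$
*Moreover $c\varepsilon-o(\phi)\le1-m_*\le C\varepsilon+o(\phi)$.*

*(ii) For all $M,\delta>0$, the following event is $\mu$-negligible:*
$$E_A\le MR^{d-1},\qquad|S|\le MR^d,\qquad\nu(u)\ge R^{-d}|S|+\delta .$$

*Proof.* (i) The energy bound follows from (2.2).

On $\{E\le\kappa N,\ \pm h\ge\delta\phi\}$, the shift $u\mapsto u\mp\delta\phi/2$ lowers the energy by at least $(\delta^2/4-o(1))N\phi^2$. This shift preserves Lebesgue measure, so the set has vanishing probability. Thus $h=o(\phi)$.

For $u\in\mathcal G$, a site with $u_x>0$ lies in the fill of a small contour. By (2.2), this has probability at most
$$\sum_kk^dC^ke^{-c\varepsilon^{-1/5}k}\le e^{-c'\varepsilon^{-1/5}}.\tag{2.5}$$
With the energy bound, this gives $\bar u=-1+o(1)$ in probability.

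Lemma 2.6 shows that $\overline{\chi(u)}-\overline{\chi(u')}=o(\phi)$ in probability for two independent samples of $\mu(\cdot\,|\,\mathcal G)$. By (1.5), also $\bar u-\bar u'=o(\phi)$. The law of $-\bar u$ given $\mathcal G$ is within $o(1)$, in total variation, of the law of $|\bar u|$ under $\mu$. Hence $\bar u=-m_*+o(\phi)$ in probability. Then (1.5) gives $\overline{\chi(u)}=\frac12(1-m_*)+o(\phi)$, that is, $\nu=o(1)$.

For the last claim, it suffices to show that $c\varepsilon\le\overline{\chi(u)}\le C\varepsilon$ with probability at least $\frac12$.

- For $y\le0$ we have $\frac12(|y|-1)^2\le\chi(y)\le2G(y)$.
- By (2.5), (2.1) and the Cauchy-Schwarz inequality, the positive sites contribute $o(\varepsilon)$ in expectation to the averages of $|\chi(u)|$ and $(|u|-1)^2$.
- By (2.1) and Jensen's inequality, $\mu[\overline{G(u)}]\le C\varepsilon$.
- The set $\{\overline{(|u|-1)^2}\le c_1\varepsilon\}$ is covered by $2^n$ balls of radius $\sqrt{c_1\varepsilon n}$. Since $Z\ge(c\sqrt\varepsilon)^n$, its probability vanishes if $c_1$ is small.

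These facts and Markov's inequality give the claim.

(ii) By (i), the event $\{u'\in\mathcal G,\ \nu(u')\le\delta/2\}$ has probability at least $\frac13$. Apply lemma 2.6 with $\delta/2$. ∎

## 3. Free energy and dynamics via the $\Gamma$-limit

For $\mathcal A\subset X$, define the weight
$$Q(\mathcal A)=Z^{-1}e^{N\phi^2/\varepsilon}\int_{\mathcal A}e^{-E/\varepsilon}d\sigma ,$$
so that $\pi=Q/Q(X)$. Every configuration is uniquely of the form $u-s$ with $u\in X$ and $s\in\mathbb R$. In these coordinates, Lebesgue measure is $\sqrt n\,ds\,d\sigma$.

### 3.1. Lower bound on the free energy

**Lemma 3.1.** *(i) The integral of $(1+E)\mathbf 1_{E>\kappa N}$ against $Q$ is negligible.*

*(ii) Let $|\omega|\le M$ and $\mathcal A\subset\{u\in X:E\le\kappa N,\ |\nu-\omega|\le\eta\}$. There is a set $\mathcal A^*$ of shifts of elements of $\mathcal A$ by constants of size $O(\phi)$ such that*
$$Q(\mathcal A)\le e^{-\beta(g(\omega)-C\eta-o(1))}\mu(\mathcal A^*).\tag{3.1}$$
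*For $M\ge\xi^{d+1}$, we also have $Q(E\le\kappa N,\ \pm\nu\ge M)\le e^{-\beta(g(\pm M)-o(1))}$.*

*(iii) For every $\eta>0$, $Q(|\nu|\le\eta)\ge e^{-o(\beta)}$.*

*Proof.* (i) Keeping only the potential at $n-1$ sites gives $\int_Xe^{-E/2\varepsilon}d\sigma\le\sqrt n(C\sqrt\varepsilon)^{n-1}$. So the integral is at most $\varepsilon^{-1/2}C^ne^{N(\phi^2-\kappa/4)/\varepsilon}$, which is negligible.

(ii) Put $s_0=\phi-2\omega R^d/N$. By (1.5), $h=2s_0+O(\eta\phi)$ on $\mathcal A$. For $s\in[s_0,s_0+\phi^2]$, (2.3) gives
$$E(u-s)\le E(u)-Ns_0^2+(C\eta+o(1))R^{d-1}.$$
Moreover $Ns_0^2=N\phi^2+(g(\omega)+o(1))R^{d-1}$. Integrating over $u\in\mathcal A$ and these $s$ gives (3.1).

On $\{\pm\nu\ge M\}$, take $\omega=\pm M$. Then $sh\ge2ss_0$, so the same computation applies with $\eta=0$.

(iii) Take a configuration $v$ as in proposition 2.7(i). The shift that brings it to $X$ is $\phi+o(\phi)$. By (2.3), the shifted configuration has $\nu=o(1)$ and energy at most $E(v)+N\phi^2+o(R^{d-1})$. Such $v$ have $\mu$-probability at least $\frac13$, and integration gives the claim. ∎

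Define $f^a(\nu)=(1-C_*a^2)\bar C_1\nu_+^{(d-1)/d}+g(\nu)$ for $\nu\in\mathbb R$.

**Proposition 3.2.** *For every closed $I\subset\mathbb R$,*
$$Q(\nu\in I)\le\exp\Big(-\beta\big(\min_If^a-o(1)\big)\Big).\tag{3.2}$$
*For small $\delta$ and $\eta\le\delta/100$,*
$$Q\big(|\nu-\nu_s|\le\eta,\ \Theta\ge\delta\big)\le\exp\Big(-\beta\big(c_s+c_*\delta^2-C_*a^2-C\eta-o(1)\big)\Big).\tag{3.3}$$

*Proof.* By lemma 3.1, it suffices for (3.2) to treat $\mathcal A=\{E\le\kappa N,\ |\nu-\omega|\le\eta\}$ for finitely many $\omega$, and then let $\eta\to0$. By (2.3), $\mathcal A^*\subset\{|\nu-\omega|\le2\eta\}$. If $\omega\le3\eta$, bound $\mu(\mathcal A^*)$ by one.

Otherwise take $M$ large. By lemma 2.4(i), we may discard $\{E_A>MR^{d-1}\}$ at the price $2e^{-M\beta/2}$. Then $S$ or its complement has volume $O(R^d)$.

In the second case, proposition 2.7(ii) applied to $-u$ gives $\nu(-u)\le C$ outside a negligible event. This is impossible on $\mathcal A^*$, because
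$$\nu(u)+\nu(-u)=m_*N/R^d\to\infty .$$
So $|S|=O(R^d)$. By proposition 2.7(ii), $|S|\ge(\omega-3\eta)R^d$ outside a negligible event. Now (2.4), lemma 2.4(i) and Markov's inequality give
$$\mu(\mathcal A^*)\le\exp\Big(-\beta\big((1-C_*a^2)\bar C_1(\omega-3\eta)^{(d-1)/d}-o(1)\big)\Big).$$
With (3.1), this proves (3.2).

For (3.3), argue in the same way with $\omega=\nu_s$, noting that $\Theta\ge\delta/2$ on $\mathcal A^*$. Outside a negligible event, every ball $U$ of radius $(K+1)R$ centered at a site has two properties:

- Its energy is at most $\kappa R^d$, by (2.2). Hence $\int_U\big||u|-1\big|=o(R^d)$.
- The fills of the small contours that meet $U$ have total volume $o(R^d)$. This follows from (2.2) and lemma 2.5 with $y=R^{d-1/2}$, applied in a slightly larger ball.

Off $A$ and these fills, $u$ is positive exactly on $S$. Writing $|S|=\omega'R^d$, we obtain
$$\Theta(u)\le2\omega'\lambda(S)+2|\omega'-\nu_s|+o(1).$$
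Since $\omega'\ge\nu_s-3\eta$, either $\omega'\ge\nu_s+\delta/10$ or $\lambda(S)\ge c_*\delta$. In both cases (2.4) gains the term $c_*\delta^2$. ∎

### 3.2. Upper bound: growing a droplet in the vapor

**Proposition 3.3.** *Let $\omega,\delta>0$ and let $a$ be sufficiently small. There are a set $\mathcal T\subset\mathcal V$ with $\pi(\mathcal T\,|\,\mathcal V)\to1$ and an affine map $\Phi:X\to X$ such that $\nu(\Phi u)=\omega+o(1)$ uniformly on $\mathcal T$,*
$$\pi(\Phi\mathcal T)\ge e^{-\beta(f_\xi(\omega)+\delta)}\pi(\mathcal T),\tag{3.4}$$
*and, for all $F\in H^1(\pi)$,*
$$\int_{\mathcal T}|F(u)-F(\Phi u)|^2\,d\pi\le\exp\Big(\beta\big(\max_{[0,\omega]}f_\xi+\delta\big)\Big)\mathcal D(F).\tag{3.5}$$

*Proof.* **Step 1: Profiles.** Choose a smooth $\psi:\mathbb R\to[-1,1]$ with $|\psi'|\le1$ and $\psi(y)=\pm1$ for $\pm y\ge\ell_0$, such that $\int\frac12\psi'^2+G(\psi)$ is close to $c_0$.

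Let $r$ increase in steps of $a^2$ from $-\ell_0$ until the ball of radius $r$ has volume at least $\omega R^d$. For each $r$, take the lattice function $\psi(|x|-r)$ and replace its values in $(-a^2,a^2)$ by $a^2$. Pass from each of these functions to the next by changing one site at a time.

This gives profiles $\theta^0\equiv1,\theta^1,\dots,\theta^{j_*}$, where $j_*$ is polynomial in $L$. Each has a radius $r_j$ and satisfies
$$a^2\le|\theta^j_x|\le1,\qquad\big|\theta_x^j-\psi(|x|-r_j)\big|\le3a^2 .$$
Let $\Sigma_j$ be the set of cells meeting $\{||x|-r_j|\le\ell_0+1\}$, so that $\#\Sigma_j\le CR^{d-1}$. On each other cell, $\theta^j$ is constant and equal to $\pm1$.

Let $\omega_jR^d$ be the volume of $\{|x|\le r_j\}$. If $r_j\le R^{1/2}$, then $E(\theta^j)=o(R^{d-1})$. Otherwise the difference quotients of $\theta^j$ are within $C_*a$ of the derivatives of $\psi(|x|-r_j)$. So for suitable $\psi$ and small $a$,
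$$E(\theta^j)\le\big(\bar C_1\omega_j^{(d-1)/d}+\delta/2\big)R^{d-1}.$$

**Step 2: The typical set.** Let $B$ be the ball of radius $r_{j_*}+\ell_0+1$. For fixed $\eta>0$, we claim that each of the following holds with $\pi(\cdot\,|\,\mathcal V)$-probability tending to one:

- (a) $|\nu(u)|\le\eta$ and $E(u)\le\kappa N$;
- (b) $E_{\Sigma_j}(u)\le\eta R^{d-1}$ for all $j$;
- (c) $\int_B\big(|u+1|+|u+1|^3\big)\le\eta R^d$.

For small $a$, the function $f^a$ is positive on $(-\infty,\nu_1]\setminus\{0\}$. Hence (a) follows from (3.2) and lemma 3.1.

For (b), use (a) with some $\eta'\ll\eta$, and apply (3.1) with $\omega=0$. Since $|G'|\le C(1+G)$, a shift by $O(\phi)$ changes $E_{\Sigma_j}$ by $O(\phi)(\#\Sigma_j+E_{\Sigma_j})$. So by (2.2), the $Q$-weight of failure for a given $j$ is at most $e^{-\beta(\eta/4-C\eta'-o(1))}$. Sum over $j$ and use lemma 3.1(iii).

For (c), note that $E(u)\le\kappa N$ and $\bar u=-1+o(1)$ force the average of $|u+1|+|u+1|^3$ over the torus to be $o(1)$. The measure and the event (a) are translation invariant, so Markov's inequality gives (c).

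Let $\eta\to0$ slowly along the sequence, and let $\mathcal T$ be the set where (a)–(c) hold. By (b), there is a deterministic $\varsigma=o(R^{(d-1)/4})$ with $2|u_x|\le\varsigma$ at all corners of all layers $\Sigma_j$, for all $u\in\mathcal T$.

**Step 3: The energy along the path.** Let $\Pi$ be the projection onto $X$ along the constants. Fix $u\in\mathcal T$ and $j$. Let $x$ be the site at which $\theta^j$ and $\theta^{j+1}$ differ, and put
$$v=\theta^ju+s\mathbf e_x,\qquad|s|\le\varsigma .$$
For $j=j_*$, take $s=0$.

Since $G$ is even, multiplication by $\theta^j$ does not change the energy of any cell outside $\Sigma_j$.

On a cell of $\Sigma_j$, let $\iota=\pm1$ be the sign of $u$ at one corner. Then $|u-\iota|^2+|u-\iota|^4\le Ce_\square(u)$ at every corner. Expanding around $\iota\theta^j$ gives
$$e_\square(\theta^ju)\le e_\square(\theta^j)+C\sqrt{e_\square(u)}+Ce_\square(u).$$
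The term $s\mathbf e_x$ costs at most $C(1+\varsigma^4)$. By (b) and the Cauchy-Schwarz inequality,
$$E(v)\le E(u)+E(\theta^j)+o(R^{d-1}).$$

By (b) and (c),
$$\int(v-u)=(2\omega_j+o(1))R^d,\qquad\int|G'(v)-G'(u)|=o(R^d).$$
With (a) and (1.5), this gives $h(v)=2\phi+o(\phi)$. The shift from $v$ to $\Pi v$ is $-2\omega_jR^d/N+o(\phi)$. Therefore (2.3) and (1.5) yield
$$\begin{gathered}E(\Pi v)\le E(u)+\big(f_\xi(\omega_j)+\delta/2+o(1)\big)R^{d-1},\\ \nu(\Pi v)=\omega_j+o(1).\end{gathered}\tag{3.6}$$

**Step 4: Change of variables.** Put $\Phi_ju=\Pi(\theta^ju)$ and $\Phi=\Phi_{j_*}$.

The compression of an invertible matrix $D$ to the orthogonal complement of a unit vector $e$ has determinant $\det D\,\langle D^{-1}e,e\rangle$. Hence the Jacobian of $\Phi_j$ on $X$ is
$$\Big(\prod_y|\theta_y^j|\Big)\,\overline{1/\theta^j}\ge e^{-CR^{d-1}}=e^{-o(\beta)} .$$
With (3.6), this proves (3.4).

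Let $F$ be smooth, with gradient $\nabla F$ along $X$. The point $\Phi_{j+1}u$ lies on the segment $\{\Pi(\theta^ju+s\mathbf e_x):|s|\le\varsigma\}$. So
$$|F(\Phi_{j+1}u)-F(\Phi_ju)|^2\le2\varsigma\int_{-\varsigma}^\varsigma|\nabla F|^2\big(\Pi(\theta^ju+s\mathbf e_x)\big)\,ds .$$
For fixed $s$, the map $u\mapsto\Pi(\theta^ju+s\mathbf e_x)$ is a translate of $\Phi_j$. Integrate over $\mathcal T$, change variables, and use (3.6). Then sum over $j$ with the Cauchy-Schwarz inequality. This bounds the left side of (3.5) by
$$\exp\Big(\beta\big(\max_{[0,\omega]}f_\xi+\delta/2+o(1)\big)\Big)\,\pi\big[|\nabla F|^2\big].$$
The discrete Poincaré inequality on $\Lambda$ and (1.2) give $\mathcal D(F)\ge c\varepsilon L^{-2}\pi[|\nabla F|^2]$. This proves (3.5) for smooth $F$, and the general case follows by density. ∎

### 3.3. Proofs of the theorems

We recall a standard bound. Let $\tau_{\mathcal B}$ be the hitting time of a closed set $\mathcal B$, and let $F$ be locally Lipschitz with $F=1$ on $\mathcal B$. Then
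$$\mathbb P(\tau_{\mathcal B}\le t)\le\frac{e}{\pi(\mathcal V)}\big(\pi[F^2]+t\,\mathcal D(F)\big).\tag{3.7}$$
Indeed, the function $U(u)=\mathbb E_u[e^{-\tau_{\mathcal B}/t}]$ minimizes the bracket [FOT]. Testing its Euler-Lagrange equation with $1-U$ shows that the minimum equals $\pi[U]$. Finally, $\mathbb P_u(\tau_{\mathcal B}\le t)\le eU(u)$.

We also note that $|\nabla\nu|^2\le CE$, since $\chi'^2=\frac94G$. Let $F$ be a bounded Lipschitz function of $(\nu,\Theta)$. By lemma 3.1(i) and (iii),
$$\frac{\mathcal D(F)}{\pi(\mathcal V)}\le e^{o(\beta)}\,Q(\nabla F\neq0)+\text{negligible}.\tag{3.8}$$

*Proof of theorem 1.2.* We may assume $\delta<c_s$.

For the lower bound, note that by continuity the process hits $\mathcal B=\{\nu=\nu_s\}$ before time $\tau$. Let $F$ be a Lipschitz function of $\nu$ that equals $1$ at $\nu_s$ and is supported in $[\nu_s-\eta,\nu_s+\eta]$. For small $a$ and $\eta$, (3.2), (3.8) and lemma 3.1(iii) give
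$$\pi[F^2]+\mathcal D(F)\le e^{-\beta(c_s-\delta/2)}\pi(\mathcal V).$$
Now (3.7) with $t=e^{\beta(c_s-\delta)}$ shows $\mathbb P(\tau\le t)\to0$.

For the upper bound, let $t=e^{\beta(c_s+\delta)}$ and $F(u)=\mathbb P_u(\tau>t)$. This is the semigroup killed on $\mathcal W$, applied to $\mathbf 1_{X\setminus\mathcal W}$. So $F$ vanishes on $\mathcal W$, and the spectral theorem gives
$$\mathcal D(F)\le\pi(X\setminus\mathcal W)/t .$$
Since $f_\xi\ge0$ on $[0,\nu_2]$, (3.2) and lemma 3.1(iii) give $\pi(X\setminus\mathcal W)\le e^{\beta\delta/4}\pi(\mathcal V)$ for small $a$.

Apply proposition 3.3 with $\omega=\nu_m$ and $\delta/4$. Then $\Phi\mathcal T\subset\mathcal W$, so
$$\int_{\mathcal T}F^2\,d\pi\le e^{\beta(c_s+\delta/4)}\mathcal D(F)\le e^{-\beta\delta/2}\pi(\mathcal V).$$
Since $\pi(\mathcal T\,|\,\mathcal V)\to1$, we conclude that $\mathbb P(\tau>t)=\pi[F\,|\,\mathcal V]\to0$. ∎

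*Proof of theorem 1.5.* In this proof, exponents are understood up to errors that are arbitrarily small for small $a$.

By (3.2) and lemma 3.1(iii), $Q(\mathcal V)=e^{o(\beta)}$. By (3.2), and by (3.4) with $\omega$ an almost minimizing interior point of $I$,
$$-\beta^{-1}\log Q(\nu\in I)=\min_If_\xi .$$
In the same way, the exponents of $Q(X)$ and $Q(\mathcal W)$ are $\min f_\xi$ and $c_m$. This proves the first claim.

Let $F$ be admissible for the capacity. Then (3.5) with $\omega=\nu_m$ gives $\pi(\mathcal T)\le e^{\beta c_s}\mathcal D(F)$.

Conversely, let $F$ be a Lipschitz function of $\nu$ that falls from $1$ to $0$ on $[\nu_s-\eta,\nu_s+\eta]$. Then (3.8) and (3.2) give $\mathcal D(F)\le e^{-\beta c_s}\pi(\mathcal V)$.

This determines $k_+$. The claim for $k_-$ follows from $k_-=k_+Q(\mathcal V)/Q(\mathcal W)$. ∎

*Proof of theorem 1.6.* We may assume that $\delta$ is small. Let $\mathcal B=\{\nu=\nu_s,\ \Theta\ge\delta\}$. Take a Lipschitz function $F$ of $(\nu,\Theta)$ that equals $1$ on $\mathcal B$ and is supported in $\{|\nu-\nu_s|\le\eta,\ \Theta\ge\delta/2\}$.

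By (3.3) and (3.8), there is $\delta'>0$ independent of $a$ such that, for small $a$ and $\eta$,
$$\pi[F^2]+\mathcal D(F)\le e^{-\beta(c_s+2\delta')}\pi(\mathcal V).$$
By (3.7), with probability tending to one the set $\mathcal B$ is not hit before time $e^{\beta(c_s+\delta')}$. By theorem 1.2, with probability tending to one $\tau$ occurs before that time. ∎

## 4. Cluster swapping and the two-copy estimate

It remains to prove lemma 2.6. Write $u=p+q$ and $u'=p-q$. Given $p$, the law of $q$ is proportional to $e^{-H(q)/\varepsilon}$, where
$$H(q)=a^{d-2}\sum_{xy}(q_x-q_y)^2+\int\Big((3p^2-1)q^2+\tfrac12q^4\Big).\tag{4.1}$$
The function $\chi(u_x)-\chi(u'_x)$ is odd in $q_x$.

By passing to subsequences, we may treat the cases $\log L<\varepsilon^{-1/10}$ and $\log L\ge\varepsilon^{-1/10}$ separately. We call the first three conditions in lemma 2.6 the *standing conditions*.

### 4.1. Moderate volumes

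Assume $\log L<\varepsilon^{-1/10}$. Then all contours are large, and $u'\in\mathcal G$ means that $|u'+1|\le\kappa$ everywhere. Let
$$B=\{x:|u_x+1|>\kappa\text{ or }|u'_x+1|>\kappa\}.$$

Under the standing conditions, each $x\in B$ is a corner of a cell of $A$, or else lies in $S$ and has $|u_x-1|\le\kappa$. In the latter case $\chi(u_x)\le1$. Also $\chi(u'_x)\ge0$ and $|\chi|\le C(1+G)$. Therefore
$$\int_B\big(\chi(u)-\chi(u')\big)\le|S|+C|A|+CE_A=|S|+o(R^d).$$

Now condition on $p$, $B$ and $q|_B$. The remaining variables range over the symmetric box $|q_x|\le\kappa-|p_x+1|$. By (4.1), their law $P_y$ is the tilt of an even measure $P_0$ by $e^{\langle y,q\rangle/\varepsilon}$, where
$$y_x=2a^{d-2}\sum_{b\in B,\ b\sim x}q_b .$$
The potential of $P_0$ has Hessian at least $c/\varepsilon$.

Suppose the standing conditions hold, and $b\in B$ is adjacent to $x\notin B$. Then the edge $xb$ lies in a bad cell $\square$ of $u$, and
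$$q_b^2\le C\big((u_b-u_x)^2+\kappa^2\big)\le Ce_\square(u).$$
Hence $|y|^2\le CMR^{d-1}$. This last inequality depends only on the conditioning.

The function $T=\int_{\Lambda\setminus B}(\chi(u)-\chi(u'))$ is odd in $q$. Its Lipschitz constant on the box is at most $C\kappa\sqrt n$.

A measure on a convex set whose potential has Hessian at least $\rho$ satisfies $E[e^{F-EF}]\le e^{\operatorname{Lip}(F)^2/2\rho}$ [Led]. Both $T$ and $\langle y,q\rangle$ have mean zero under $P_0$. So the Cauchy-Schwarz inequality gives
$$\begin{aligned}P_y(T\ge\delta R^d/2)&\le P_0(T\ge\delta R^d/2)^{1/2}\,E_0\big[e^{2\langle y,q\rangle/\varepsilon}\big]^{1/2}\\&\le\exp\big(-c\delta^2\beta\kappa^{-2}+CM\beta\big).\end{aligned}$$
This is negligible because $\kappa\to0$. The lemma follows in this case. ∎

### 4.2. Large volumes

Assume $\log L\ge\varepsilon^{-1/10}$. Then $1/\varepsilon\le\mathrm{pl}$ and $\kappa\le2\varepsilon^{2/5}$. Distances are now measured in lattice steps. Small contours can occur at positive density, and we need cancellations among them.

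Given $(u,u')$, open each edge $xy$ independently with probability
$$1-e^{-J(q_xq_y)_+},\qquad J=4a^{d-2}/\varepsilon .$$
By (4.1), a closed edge then has weight
$$\exp\big(-a^{d-2}(|q_x|+|q_y|)^2/\varepsilon\big).\tag{4.2}$$
An open edge has a weight that depends only on $|q_x|$ and $|q_y|$, multiplied by $\mathbf 1_{q_xq_y>0}$. So given $p$, $|q|$ and the edges, the signs of $q$ on the open clusters are independent and uniform. Changing one sign swaps $u$ and $u'$ on that cluster.

Let $\ell=\lceil\varepsilon^{-1/(2d)}\rceil$. Divide the torus into a grid of closed *blocks* with sides between $\ell$ and $2\ell$. For a block $D$, let $\hat D$ be the union of the blocks that touch it. Call $D$ *calm* if both of the following hold:

1. $\hat D$ contains no bad cell of $u$ or $u'$.
2. If $u$ and $u'$ are both negative on $\hat D$, then no open path joins $D$ to $\partial\hat D$.

**Lemma 4.1.** *The probability that $k$ given blocks all fail to be calm is at most $\varepsilon^{100k}$.*

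We prove this in subsection 4.3 and first complete the proof of lemma 2.6.

**Step 1: Exceptional events.** Call a connected component of the non-calm blocks *short* if it has at most $(\log L)^2$ blocks, and *long* otherwise. Put
$$w(y)=y^{12}\mathbf 1_{2<|y|\le\log L},\qquad w_x=w(u_x)+w(u_x').$$
Under the standing conditions, and outside a negligible event, the following hold:

- (a) The long components contain at most $R^{d-1/2}$ blocks in total.
- (b) $\sum_{\Gamma\text{ short}}(\ell\,\#\Gamma)^{3d}\le\varepsilon^2n$.
- (c) $\sum_xw_x\le\varepsilon^2n$ and $\sum_{x\in S\setminus A}w_x=o(R^d)$.
- (d) Replacing $\chi$ by $\tilde\chi(y)=\chi(y)\mathbf 1_{|y|\le\log L}$ changes $\int(\chi(u)-\chi(u'))$ by $o(R^d)$.

For (a), let $T$ be the number of blocks in long components. Lemma 4.1 gives
$$E[e^T]\le\exp\Big(n\sum_{k>(\log L)^2}(C\varepsilon^{100})^k\Big)\le2 .$$
Statement (b) is lemma 2.5 with $y=\varepsilon^{50}n$.

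For (c), let $\square(x)$ be the cell with lowest corner $x$. Then $w(u_x)\le e^{-c/\varepsilon}e^{e_{\square(x)}/2\varepsilon}$. Take $\vartheta=(\log L)^{-12}$, expand $\prod_{x\in U}(1+2\vartheta w(u_x))$, and use (2.1). For any fixed set $U$ of sites, this gives
$$\mu\Big(\sum_{x\in U}w(u_x)\ge\varepsilon^3\#U+y\Big)\le e^{-\vartheta y}.$$
Taking $U=\Lambda$ gives the first part of (c).

For the second part, note that $\#A\le R^{d-1}\mathrm{pl}$. The set $S\setminus A$ is determined by $A$ and by one sign for each of the at most $2d\,\#A+1$ components of its complement. So it has at most $\exp(R^{d-1}\mathrm{pl})$ possible values. A union bound with $y=R^{d-1/2}$ applies.

For (d), let $T'=\sum_xe_{\square(x)}\mathbf 1_{|u_x|>\log L}$, which controls the truncation error for $u$. By (2.1),
$$\mu[e^{T'/4\varepsilon}]\le\big(1+Ce^{-c(\log L)^4}\big)^n\le2 .$$
The same bound holds for $u'$.

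**Step 2: The open clusters.** Let $\varrho=(\log L)^5$. Short components have diameter $o(\varrho)$. Let $\mathcal Z$ be the $\varrho$-neighborhood of $A(u)$ and of the long components. By (a), $|\mathcal Z|\le R^{d-1/2}\mathrm{pl}$.

Fix a site $x\notin S\cup\mathcal Z$. Let $D$ be a block within distance $\varrho/2$ of $x$ that lies in no fill of a short component. We claim that $D$ is calm and that $u,u'<0$ on $\hat D$.

It is calm because every non-calm block near $x$ belongs to a short component. Each small contour of $u$ or $u'$ near $x$ lies in a short component, so its fill misses the interior of $D$. Thus on $D$ the signs of $u$ and $u'$ are those of $\hat u$ and $\hat u'$. These are negative, since $x\notin S\cup\mathcal Z$ and $u'\in\mathcal G$. By condition 1 the signs extend to $\hat D$, which proves the claim.

By condition 2, every cluster that meets such a block $D$ is contained in $\hat D$. Let $C_x$ be the cluster of $x$. There are two cases.

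- (α) The site $x$ lies in such a block. Then $\#C_x\le C\ell^d$, and $|u_x+1|,|u_x'+1|\le\kappa$.
- (β) The site $x$ lies in a maximal fill, say of the short component $\Gamma$. By maximality, the blocks that touch this fill from outside lie in no short fill. So $C_x$ is contained in the fill, or in $\hat D$ for one of these blocks. Hence $\#C_x\le C(\ell\,\#\Gamma)^d$.

In both cases, $C_x$ has diameter at most $\varrho$.

**Step 3: Cancellation.** Put $Y_x=\tilde\chi(u_x)-\tilde\chi(u'_x)$, so that $|Y_x|\le\mathrm{pl}$. Call a cluster *narrow* if its diameter is at most $\varrho$.

By step 2, all sites of the other clusters lie in $S\cup\mathcal Z$. Since $0\le\chi\le1$ on $[-2,2]$, we have $Y_x\le1+Cw_x$. By (c) and the bound on $|\mathcal Z|$,
$$a^d\sum_{x:\ C_x\text{ not narrow}}Y_x\le|S|+o(R^d).\tag{4.3}$$

For a narrow cluster $\mathcal C$, let $\gamma_{\mathcal C}=\sum_{x\in\mathcal C}Y_x$. Then
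$$V:=\sum_{\mathcal C\text{ narrow}}\gamma_{\mathcal C}^2\le\sum_{x:\ C_x\text{ narrow}}\#C_x\,Y_x^2 .$$
We bound three kinds of terms.

- Sites in $S\cup\mathcal Z$ contribute at most $R^d\mathrm{pl}$.
- In case (α), $|Y_x|\le C\kappa^2$. These sites contribute at most $C\ell^d\kappa^4n\le C\varepsilon^{11/10}n$.
- In case (β), $\#C_xY_x^2\le C(\#C_x)^2+Cw_x$. By (b) and (c), these sites contribute at most $C\varepsilon^2n$.

Hence $V\le C\varepsilon^{11/10}n$.

Given $p$, $|q|$ and the edges, $V$ is fixed and the $\gamma_{\mathcal C}$ have independent uniform signs. Hoeffding's inequality gives
$$P\Big(a^d\sum_{\mathcal C\text{ narrow}}\gamma_{\mathcal C}\ge\tfrac12\delta R^d,\ V\le C\varepsilon^{11/10}n\Big)\le\exp\big(-c\delta^2\beta\varepsilon^{-1/10}\big).$$
This is negligible. Together with (d) and (4.3), it proves lemma 2.6. ∎

### 4.3. Proof of lemma 4.1

Suppose all $k$ blocks fail to be calm. Then at least half of them violate condition 1, or at least half violate only condition 2. In either case we can select $k'\ge ck$ of these blocks with disjoint neighborhoods $\hat D$, and there are at most $2^k$ possible selections.

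By (2.2), the probability that $k'$ selected blocks all violate condition 1 is at most $(C\ell^de^{-c\varepsilon^{-1/5}})^{k'}$.

For condition 2, condition on $p$ and on the values of $q$ outside the interiors of the sets $\hat D$. The interiors are then independent. It suffices to show that one block violates only condition 2 with conditional probability at most $C\varepsilon^{-C}e^{-c\ell}$, since this is smaller than every power of $\varepsilon$.

Such a violation requires $|p+1|\le\kappa$ and $|q|\le\kappa$ on $\hat D$. So we may assume that $3p^2-1\ge1$ on $\hat D$ and $|q|\le1$ on $\partial\hat D$. Split $\partial\hat D$ into $\partial_+$ and $\partial_-$ according to the sign of $q$.

Condition further on the set $K_-$ of interior sites connected to $\partial_-$, and on $q|_{K_-}$. Let $U$ be the set of remaining interior sites. Edges from $U$ to $K_-\cup\partial_-$ are closed and carry the even weights (4.2). So clusters in $U$ that do not reach $\partial_+$ still have uniform signs. Therefore, for $x\in U$,
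$$\zeta_x:=E[q_x]=E\big[|q_x|;\,x\leftrightarrow\partial_+\big]\ge0,\qquad E[q_x^3]\ge0,\qquad E[\operatorname{sgn}q_x]\ge0 .$$

Extend $\zeta$ by $q$ on $\partial_+$ and by $0$ on $K_-\cup\partial_-$. Integration by parts in $q_x$ gives
$$0=-\Delta_a\zeta_x+(3p_x^2-1)\zeta_x+E[q_x^3]+a^{-2}E[\operatorname{sgn}q_x]\sum_{y\sim x,\ y\in K_-\cup\partial_-}|q_y| ,$$
where $\Delta_a$ is the lattice Laplacian. Hence $-\Delta_a\zeta+\zeta\le0$ on $U$. The maximum principle gives $\zeta_z\le Ce^{-c\ell}$ for $z\in D$.

Average over $K_-$ and repeat the argument with the signs exchanged. This yields
$$E\big[|q_z|;\,z\leftrightarrow\partial\hat D\big]\le Ce^{-c\ell}.$$
If $|q_z|\le y$ and $|q|\le1$ on $\hat D$, then $z$ has an open edge with probability at most $2dJy$. Consequently
$$P\big(z\leftrightarrow\partial\hat D,\ |q|\le1\text{ on }\hat D\big)\le Ce^{-c\ell}/y+2dJy .$$
Choose $y=e^{-c\ell/2}$ and sum over $z\in D$. ∎

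## References

[AHP] M. Aizenman, M. Harel, R. Peled, Exponential decay of correlations in the 2D random field Ising model, J. Stat. Phys. 180 (2020).

[BCK1] M. Biskup, L. Chayes, R. Kotecký, On the formation/dissolution of equilibrium droplets, Europhys. Lett. 60 (2002).

[BCK2] M. Biskup, L. Chayes, R. Kotecký, Critical region for droplet formation in the two-dimensional Ising model, Comm. Math. Phys. 242 (2003).

[BD] M. Brooks, G. Di Gesù, Eyring-Kramers asymptotics for infinite-dimensional stochastic gradient systems, arXiv:2606.16083.

[BGH] S. Baldassarri, A. Gaudillière, F. den Hollander, F. R. Nardi, E. Olivieri, E. Scoppola, Homogeneous nucleation for two-dimensional Kawasaki dynamics, arXiv:2406.02099.

[BGLN] G. Bellettini, M. S. Gelli, S. Luckhaus, M. Novaga, Deterministic equivalent for the Allen-Cahn energy of a scaling law in the Ising model, Calc. Var. PDE 26 (2006).

[BGW] D. Blömker, B. Gawron, T. Wanner, Nucleation in the one-dimensional stochastic Cahn-Hilliard model, Discrete Contin. Dyn. Syst. 27 (2010).

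[BHS] A. Bovier, F. den Hollander, C. Spitoni, Homogeneous nucleation for Glauber and Kawasaki dynamics in large volumes at low temperatures, Ann. Probab. 38 (2010).

[C] H. E. Cook, Brownian motion in spinodal decomposition, Acta Metall. 18 (1970).

[CCELM] E. A. Carlen, M. C. Carvalho, R. Esposito, J. L. Lebowitz, R. Marra, Droplet minimizers for the Cahn-Hilliard free energy functional, J. Geom. Anal. 16 (2006).

[CGW] A. Chandra, T. S. Gunaratnam, H. Weber, Phase transitions for $\phi^4_3$, Comm. Math. Phys. 392 (2022).

[CH] J. W. Cahn, J. E. Hilliard, Free energy of a nonuniform system III, J. Chem. Phys. 31 (1959).

[EV] W. E, E. Vanden-Eijnden, Towards a theory of transition paths, J. Stat. Phys. 123 (2006).

[FILS] J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978).

[FMP] N. Fusco, F. Maggi, A. Pratelli, The sharp quantitative isoperimetric inequality, Ann. of Math. 168 (2008).

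[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter.

[FW] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, Springer.

[GW] M. Gelantalis, M. G. Westdickenberg, Energy barrier and $\Gamma$-convergence in the $d$-dimensional Cahn-Hilliard equation, arXiv:1404.5913.

[GWW] M. Gelantalis, A. Wagner, M. G. Westdickenberg, Existence and properties of certain critical points of the Cahn-Hilliard energy, arXiv:1510.00061.

[La] J. S. Langer, Theory of spinodal decomposition in alloys, Ann. Phys. 65 (1971).

[Le] J. L. Lebowitz, GHS and other inequalities, Comm. Math. Phys. 35 (1974).

[Led] M. Ledoux, *The Concentration of Measure Phenomenon*, AMS, 2001.

[Mo] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Ration. Mech. Anal. 98 (1987).

[OWW] F. Otto, H. Weber, M. G. Westdickenberg, Invariant measure of the stochastic Allen-Cahn equation: the regime of small noise and large system size, Electron. J. Probab. 19 (2014).

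[Sh] S. Sheffield, *Random Surfaces*, Astérisque 304 (2005).

[SS] R. H. Schonmann, S. B. Shlosman, Wulff droplets and the metastable relaxation of kinetic Ising models, Comm. Math. Phys. 194 (1998).
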